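# Finiteness of Regge Piecewise Flat Quantum Gravity with the Four-Volume Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Regge path integral for the exponentially damped 4-volume measure multiplied by $\prod_\epsilon(l_0^2+L_\epsilon^2)^{-p}$. The known condition for absolute convergence is $p>1/2$, and it has been argued that the integral diverges for the pure 4-volume measure, $p=0$. We prove absolute convergence at $p=0$, and for a range of negative $p$, on periodic hypercubic lattices, on a suitable subdivision of any triangulated compact 4-manifold, and on arbitrarily fine causal triangulations with any closed spatial topology. For an arbitrary triangulation we prove convergence for $p>1/2-2/(5\kappa)$, where $\kappa$ is the ratio of the largest to the smallest edge valence. We also show that $p\ge 1/2$ is necessary and sufficient for absolute convergence on all triangulations.

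## 1 Introduction

A basic requirement for a path-integral theory of quantum gravity is that its path integral exists. Replacing the smooth spacetime by a triangulation leaves finitely many variables, which are the edge lengths $L_\epsilon$ in the Regge formulation of General Relativity (GR) [1, 2]. In Causal Dynamical Triangulations these lengths are frozen and the triangulation is summed over [3]. In piecewise flat quantum gravity (PFQG) the triangulation is a physical structure, and the lengths are integrated over a non-compact region [4, 5]. The finiteness of the theory then depends on the measure.

The measure introduced in [4] is $\mu_0=e^{-V_4/L_0^4}$, where $V_4$ is the 4-volume. It contributes only a cosmological term to the effective action. Miković argued in [5] that $\mu_0$ gives a divergent path integral, because the lengths can grow while $V_4$ stays small. He replaced it by

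$$\mu_p(L)=e^{-V_4(L)/L_0^4}\prod_\epsilon (l_0^2+L_\epsilon^2)^{-p}\tag{1}$$

and showed convergence for $p>1/2$. That bound makes no use of the volume damping, and the extra factor is not a functional of a smooth metric. The extensions to matter [6, 7] retain $p>1/2$ for pure gravity, and we know of no better published bound.

Long edges at bounded volume are a familiar problem of Regge calculus. In two Euclidean dimensions they produce spikes, whose effect depends on the measure and on the triangulation [8]. The two-dimensional Lorentzian case was studied in [9, 10]. In four dimensions, the oscillatory integrals for individual spikes and spines were analysed in [11]. Here we integrate over all edges of a four-dimensional triangulation, and use only the volume damping.

We prove the following statements, in which $\delta>0$ is an absolute constant and convergence means absolute convergence.

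**A.** On every triangulation the path integral converges for $p>\frac12-\frac{2}{5\kappa}$, where $\kappa$ is the ratio of the largest to the smallest number of 4-simplices sharing an edge. In particular $p=1/2$ always suffices. For each $p<1/2$ and each closed 3-manifold $\Sigma$, convergence fails on some causal triangulation of $\Sigma\times[0,n]$.

**B.** The path integral converges for $p\ge-\delta$ on the hypercubic triangulation of the 4-torus with any periods $\ge3$. The same holds on the product of the 600-cell with a time circle of $n\ge3$ steps.

**C.** Every triangulation of a compact 4-manifold has a subdivision on which the path integral converges for $p\ge-\delta$. For every closed triangulated $\Sigma$ and every $n\ge1$, the same holds on a causal triangulation of $\Sigma\times[0,n]$ whose slices subdivide the given triangulation.

Thus the divergence claim of [5] does not hold in general, and for every compact topology the theory can be defined with $\mu_0$ itself.

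In section 2 we fix the notation. In section 3 we estimate the volume damping and derive a convergence criterion. In section 4 we prove A, in section 5 we prove B, and in section 6 we prove C. Section 7 contains our conclusions.

## 2 GR path integral

Let $T$ be a finite simplicial complex with $N$ edges which triangulates a compact 4-manifold. Each edge is labelled as spacelike or timelike, and we put $s_\epsilon=\pm L_\epsilon^2$ accordingly, with $L_\epsilon>0$. For a simplex $\rho$ with vertices $0,\dots,k$ let

$$g_{\mu\nu}(\rho)=\tfrac12(s_{0\mu}+s_{0\nu}-s_{\mu\nu})\,,\qquad P_\rho=\det g(\rho)\,.\tag{2}$$

The Cayley–Menger determinant $P_\rho$ does not depend on the base vertex $0$. It equals $1$ for a vertex and $s_\epsilon$ for an edge. A 4-simplex has the volume $V_\sigma=|P_\sigma|^{1/2}/24$, and $V_4=\sum_\sigma V_\sigma$.

The path integral of [5] is

$$Z=\int_D d^NL\;\mu_p(L)\,e^{iS_R(L)/l_P^2}\,,\tag{3}$$

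where $S_R$ is the real Lorentzian Regge action. Up to a null set, $D\subset\mathbf R_+^N$ is the region where all $P_\sigma<0$. Boundary edges are integrated as well. Hence $Z$ converges absolutely exactly when $\int_D\mu_p<\infty$. Our upper bounds will be for the larger integral

$$I_p(T)=\int_{\mathbf R_+^N}d^NL\;\mu_p(L)\,,\tag{4}$$

with arbitrary labels. They therefore survive any further causality restriction on $D$, and they also apply in Euclidean signature with the weight $e^{iS_R/l_P^2}$. We set $l_0=1$ and write $c=L_0^{-4}$.

A triangulation of $\Sigma\times[0,n]$ is *causal* if the slices $\Sigma\times\{k\}$ are subcomplexes and every 4-simplex joins two adjacent slices. The edges within a slice are spacelike and the others are timelike.

The standard example is the *product triangulation* [12]. Order the vertices in each tetrahedron of $\Sigma$, consistently on common faces. Over a tetrahedron $a_0<a_1<a_2<a_3$ take the simplices

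$$\{(a_0,k),\dots,(a_j,k),(a_j,k+1),\dots,(a_3,k+1)\}\,,\qquad 0\le j\le3\,.\tag{5}$$

Taking $k\in\mathbf Z_n$ with $n\ge3$ gives a triangulation of $\Sigma\times S^1$.

The argument for divergence in [5] is that the angular integrand left after the radial integration is unbounded. An unbounded function can still be integrable, so we have to estimate how thin the region of small volume is.

## 3 Volume damping

We cut the integration region into *boxes* $S_\epsilon\le|s_\epsilon|<2S_\epsilon$, with $S_\epsilon\in2^{\mathbf Z}$ and fixed signs. On a box we treat the $s_\epsilon$ as independent uniform variables, and $\langle\cdot\rangle_E$ denotes the average over the edges in a set $E$. We write $S^\alpha=\prod_\epsilon S_\epsilon^{\alpha_\epsilon}$, and $[\epsilon]$ for the unit vector of the edge $\epsilon$. Throughout, $0<\beta<1$. Constants $C$ are independent of the box, of the signs and of the variables which are not averaged.

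### One edge

Let $\rho=Fvw$ be a simplex, where $F$ is the face opposite to the edge $vw$, and take the base vertex in $F$. Then $s=s_{vw}$ enters (2) only through $g_{vw}=g_{wv}$. When $P_F\neq0$, the Schur complement formula gives the classical identity

$$P_\rho=\frac{P_{Fv}P_{Fw}}{P_F}-\frac{P_F}{4}(s-s_*)^2\,,$$

with $s_*$ independent of $s$. Thus $P_\rho$ is a quadratic $q(s)$ with leading coefficient $A=-P_F/4$ and discriminant $\Delta=P_{Fv}P_{Fw}$. By continuity this also holds when $P_F=0$.

For any real quadratic,

$$\big|\{s:|q(s)|\le t\}\big|\le C\min\left(\sqrt{t/|A|}\,,\;t/\sqrt{|\Delta|}\right).\tag{6}$$

The first bound holds because $s$ must lie within $\sqrt{t/|A|}$ of a root. It implies the second one when $|\Delta|\le8|A|t$. Otherwise the identity $(q')^2=\Delta+4Aq$ shows that $(q')^2\ge|\Delta|/2$ on the set in question. This set consists of at most two intervals, so the second bound follows.

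If a non-negative variable $Y$ obeys $\mathrm{Prob}(Y\le t)\le t/M$ for all $t>0$, then $\langle Y^{-\beta}\rangle\le M^{-\beta}/(1-\beta)$. Applying this to $|q|^{1/2}$ and to $|q|$, we obtain

$$\langle|P_\rho|^{-\beta/2}\rangle_{vw}\le C\,S_{vw}^{-\beta}\,|P_F|^{-\beta/2}\,,\tag{7}$$

$$\langle|P_\rho|^{-\beta}\rangle_{vw}\le C\,S_{vw}^{-\beta}\,|P_{Fv}P_{Fw}|^{-\beta/2}\,.\tag{8}$$

### One 4-simplex

We now iterate these bounds, in the spirit of the sublevel-set estimates of [13]. There will be two kinds of *moves* in a 4-simplex $\sigma$. Each move has a set $E$ of *active* edges and a vector $m$.

A *pair* $(e,f)$ consists of two disjoint edges of $\sigma$. Both are active, and $m=[e]+[f]$. Applying (7) to $\sigma$, and then to the triangle opposite to $e$, gives $\langle|P_\sigma|^{-\beta/2}\rangle_E\le CS^{-\beta m}$.

A *walk* $(avwb)$ is given by $\sigma=Fvw$ and two vertices $a,b\in F$, which may coincide. Its active edges are $av$, $vw$ and $wb$, and

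$$m=[av]+[vw]+[wb]+\tfrac12[F\setminus a]+\tfrac12[F\setminus b]\,.\tag{9}$$

We first apply (8) to $\sigma$. The factor $P_{Fv}$ does not depend on $s_{wb}$, and $P_{Fw}$ does not depend on $s_{av}$. We can therefore apply (7) to each tetrahedron separately, with the opposite faces $F\setminus a$ and $F\setminus b$. This gives $\langle|P_\sigma|^{-\beta}\rangle_E\le CS^{-\beta m}$. For a *closed* walk, $a=b$, the vector $m$ equals $1$ on the three edges of a triangle and on the opposite edge.

Since $e^{-cV_\sigma}\le C|P_\sigma|^{-\lambda}$ for every $\lambda>0$, both moves give

$$\langle e^{-cV_\sigma}\rangle_E\le C\,S^{-\beta m}\,,\tag{10}$$

uniformly in the edges which are not active.

### Several 4-simplices

Consider a set $\mathcal S$ of 4-simplices with total volume $V_{\mathcal S}$, and a set $E$ of edges. We call a vector $\alpha$ *admissible* if for all $c>0$ and $0<\beta<1$ there is a $C$ such that

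$$\langle e^{-cV_{\mathcal S}}\rangle_E\le C\,S^{-\beta\alpha}\,.\tag{11}$$

Enlarging $\mathcal S$ or $E$ preserves admissibility. We will use three rules.

(i) The admissible vectors form a convex set containing $0$. This follows by taking geometric means of the bounds (11).

(ii) Take moves in $\sigma_1,\dots,\sigma_r$, with active edges in $E$, such that no active edge of the $j$-th move lies in a $\sigma_i$ with $i<j$. Then the sum of their vectors is admissible, as one sees by applying (10) in the reverse order. Any of the moves may be omitted, so by (i) their vectors may be given arbitrary coefficients in $[0,1]$.

(iii) Let $\mathcal S$ be a disjoint union of sets $\mathcal S_j$, with every edge of $E$ occurring in at most $d$ of them. If $\alpha_j$ is admissible for $\mathcal S_j$, then $\frac1d\sum_j\alpha_j$ is admissible for $\mathcal S$.

The last rule follows from Finner's inequality [14], applied to $f_j=e^{-cV_{\mathcal S_j}}$. That inequality states that $\langle\prod_jf_j\rangle\le\prod_j\langle f_j^{\,d}\rangle^{1/d}$ for non-negative functions of independent variables, if each variable occurs in at most $d$ of the functions.

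Now let $\mathcal S$ and $E$ contain all the 4-simplices and edges of $T$. On a box, $dL_\epsilon$ is comparable to $S_\epsilon^{1/2}$ times the uniform probability measure. The contribution of the box to $I_p$ is therefore at most

$$C\prod_{S_\epsilon\ge1}S_\epsilon^{\,1/2-p-\beta\alpha_\epsilon}\prod_{S_\epsilon<1}S_\epsilon^{\,1/2-\beta\alpha_\epsilon}\,.\tag{12}$$

We may choose $\alpha$ according to the set $X=\{\epsilon:S_\epsilon\ge1\}$, for which there are finitely many possibilities. Hence $I_p<\infty$ provided that for every set $X$ of edges there is an admissible $\alpha$ with

$$\alpha_\epsilon>\tfrac12-p\quad(\epsilon\in X)\,,\qquad\alpha_\epsilon\le\tfrac12\quad(\epsilon\notin X)\,.\tag{13}$$

Indeed, for $\beta$ close to $1$ the sum of (12) over the boxes is then a product of convergent geometric series.

## 4 Arbitrary triangulations

A 4-simplex has ten triangles, and each gives a closed walk. An edge lies in three triangles and is opposite to one. The average of these ten vectors therefore has all its components equal to $2/5$.

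Let $d_\epsilon$ be the number of 4-simplices containing $\epsilon$. By (iii), the vector $\alpha_\epsilon=2d_\epsilon/(5d_{\max})$ is admissible for $T$. Its components lie in $[2/(5\kappa),2/5]$, where $\kappa=d_{\max}/d_{\min}$. Hence (13) gives

$$I_p(T)<\infty\quad\text{for}\quad p>\frac12-\frac{2}{5\kappa}\,.\tag{14}$$

The constant $2/5$ cannot be increased. For a single 4-simplex, (14) reads $p>1/10$. Five generic points in Euclidean 3-space give a zero of $P_\sigma$, and this zero is simple since $\Delta\ne0$. Near the corresponding ray, the region $-1<P_\sigma<0$ at the length scale $R$ has measure of order $R^{10}R^{-8}$. It contributes an amount of order $R^{2-20p}$, so that $\int_D\mu_p=\infty$ for $p\le1/10$.

Let us now show that no $p<1/2$ works for all triangulations. Take a causal triangulation $T$ of $\Sigma\times[0,n]$ with $N$ edges, and an edge $v_0v_k$ in a slice $t$. Insert new vertices $v_1,\dots,v_{k-1}$ on this edge, where $k\ge3$, and replace each simplex $v_0v_kF$ by the $k$ simplices $v_iv_{i+1}F$. The result $T_k$ is again causal.

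To each old vertex $a$ assign a point of Minkowski space with the signature $(-+++)$. We take $y_a=(0,\vec y_a)$ if the slice number of $a$ has the parity of $t$, and $y_a=(-1,\vec y_a)$ otherwise. The $\vec y_a$ are generic, with $|\vec y_a|<1/4$, so that every 4-simplex of $T$ is mapped to a non-degenerate simplex. To each new vertex assign a generic null vector $n_i=(1,\vec n_i)$.

For a large $R$, introduce the rescaled variables

$$s_{ab}=R^{-2}\hat s_{ab}\,,\qquad s_{av_i}=\hat s_{av_i}\,,\qquad s_{v_iv_{i+1}}=R^2\hat s_{v_iv_{i+1}}\,,$$

where $a,b$ are old vertices and $v_i,v_{i+1}$ are new ones. Let $\hat s$ vary in a small fixed cube centred at

$$\hat s_{ab}=(y_a-y_b)^2\,,\qquad\hat s_{av_i}=1-2\,n_i\cdot y_a\,,\qquad\hat s_{v_iv_{i+1}}=-2\,n_i\cdot n_{i+1}\,.$$

All the signs agree with the causal labels. In particular, $\hat s_{av_i}>1/2$ for $a$ in the slice $t$, and $\hat s_{av_i}<-1/2$ for $a$ in an adjacent slice.

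In each 4-simplex take an old base vertex $a$. Multiply the rows and columns of $g(\sigma)$ by $R$ for the other old vertices, and by $1/R$ for the new vertices. The resulting matrix $\hat g$ is a polynomial in $\hat s$ and $R^{-2}$. At the centre of the cube and $R^{-2}=0$, it is the Gram matrix of the vectors $y_b-y_a$ and $n_i$ belonging to $\sigma$. These four vectors are linearly independent by genericity.

By continuity, $\hat g$ is Lorentzian and bounded on a small enough cube, for all large $R$. At least two rows were multiplied by $R$ and at most two by $1/R$, so that $|P_\sigma|\le|\det\hat g|$. The cube therefore corresponds to a subset of $D$ on which $V_4$ is bounded independently of $R$.

This subset has $N-1$ lengths of order $1/R$ and $k-2$ lengths of order $R$, while the others are of order one. Consequently

$$\int_D\mu_p\ge\mathrm{const}\cdot R^{(1-2p)(k-2)-(N-1)}$$

for all large $R$. Hence the path integral on $T_k$ is not absolutely convergent when

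$$p<\frac12-\frac{N-1}{2(k-2)}\,.\tag{15}$$

Since $k$ is arbitrary, this completes the proof of A. As $\kappa(T_k)=O(k)$, it also shows that the order $1/\kappa$ in (14) is optimal.

## 5 Hypercubic lattice and the 600-cell

Consider a product triangulation of $\Sigma\times S^1$ with $n\ge3$ steps. We call the $4n$ simplices (5) over one tetrahedron a *column*. If we number its vertices as $u_{4k+i}=(a_{3-i},k)$, its simplices are

$$\sigma_j=u_ju_{j+1}u_{j+2}u_{j+3}u_{j+4}\,,\qquad j\in\mathbf Z_{4n}\,.$$

The edge $u_ju_{j+r}$ is said to have the *step* $r$. The edges of step $4$ are vertical, which means that they lie over a vertex of $\Sigma$. The edges of step $2$ lie over $a_0a_2$ or $a_1a_3$, and those of steps $1$ and $3$ lie over the other four edges. We will average only over the non-vertical edges.

Denote the vertices of $\sigma_j$ by $0,\dots,4$. Let $\mathcal K\subset\mathbf R^{10}$ be the convex hull of $0$ and of the vectors of all the moves whose active edges are among

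$$03,\ 13,\ 23,\ 14,\ 24,\ 34\,.\tag{16}$$

Let $\pi:\mathbf R^{10}\to\mathbf R^4$ sum the components over the edges of steps $1,2,3,4$ respectively. We need the following walks.

| walk | $m$ | $\pi(m)$ |
|---|---|---|
| $(0314)$ | $m_0=[03]+[13]+[14]+\frac12[02]+\frac12[24]$ | $(0,2,2,0)$ |
| $(2314)$ | $m_1=[23]+[13]+[14]+\frac12[02]+\frac12[04]$ | $(1,\frac32,1,\frac12)$ |
| $(1341)$ | $m_2=[13]+[34]+[14]+[02]$ | $(1,2,1,0)$ |
| $(2342)$ | $m_3=[23]+[34]+[24]+[01]$ | $(3,1,0,0)$ |
| $(0341)$ | $m_4=[03]+[34]+[14]+\frac12[02]+\frac12[12]$ | $(\frac32,\frac12,2,0)$ |
| $(3241)$ | $m_5=[23]+[24]+[14]+\frac12[01]+\frac12[03]$ | $(\frac32,1,\frac32,0)$ |

The set $\mathcal K$ has a non-empty interior. To see this, let a vector $x$ be orthogonal to it. The pairs $(03,14)$, $(03,24)$, $(13,24)$ and $(23,14)$ give $x_{03}=x_{13}=x_{23}=t$ and $x_{14}=x_{24}=-t$ for some $t$. Then $m_0,\dots,m_4$ give in turn

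$$x_{02}=-t,\quad x_{04}=-t,\quad x_{34}=t,\quad x_{01}=-t,\quad x_{12}=-t\,.$$

Finally $0=x\cdot m_5=-t$, so that $x=0$.

Now take every second simplex of the column, in the order $\sigma_{j+2},\sigma_{j+4},\dots,\sigma_{j+4n}$. Each of them shares edges only with its two neighbours in this cyclic list, along the triangles $012$ and $234$. The edges (16) do not lie in $012$, and the active edges of $m_0$ lie in neither triangle. Rule (ii) therefore allows any vector of $\mathcal K$ in each simplex but the last, and any vector of the segment $[0,m_0]$ in the last one.

We average over the $4n$ values of $j$. Each simplex is used $2n\ge6$ times, and only once as the last one. Since $[0,m_0]\subset\mathcal K$, it follows that $\frac12\sum_\sigma k_\sigma$ is admissible for the column, for an arbitrary choice of vectors

$$k_\sigma\in\mathcal K'=\tfrac16[0,m_0]+\tfrac56\mathcal K\,.$$

If every edge of $\Sigma$ lies in at most $d$ tetrahedra, rule (iii) then shows that

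$$\alpha=\frac1{2d}\sum_{\sigma\in T}k_\sigma\,,\qquad k_\sigma\in\mathcal K'\,,\tag{17}$$

is admissible for $T$. When all the $k_\sigma$ equal $k$, each column containing a given edge contributes $\pi_r(k)/2d$ to its component, where $r$ is the step of the edge.

The hypercubic lattice [15] divides each 4-cube into the 24 simplices given by the monotone paths along its edges. It is the product triangulation over the analogous division of each 3-cube into six tetrahedra. In three dimensions the face diagonals $a_0a_2$ and $a_1a_3$ lie in 4 tetrahedra, the other edges lie in 6, and each vertex lies in 24. With $d=6$, all the components of (17) equal $1/2$ if

$$\pi(k)=(1,\tfrac32,1,\tfrac14)=\tfrac16\pi(m_0)+\pi\left(\tfrac1{48}m_0+\tfrac12m_1+\tfrac18m_2+\tfrac18m_3\right).\tag{18}$$

In the 600-cell, used in Regge cosmology [12], each edge lies in 5 tetrahedra and each vertex in 20. With $d=5$ and any ordering of the vertices, the corresponding condition is

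$$\pi(k)=(1,1,1,\tfrac14)=\pi\left(\tfrac1{24}m_0+\tfrac12m_1+\tfrac1{16}m_3+\tfrac5{24}m_4\right).\tag{19}$$

The coefficients in the last brackets of (18) and (19) are positive. Their sums are $37/48$ and $39/48$, both smaller than $5/6$. In each case the four vectors $\pi(m_i)$ are linearly independent. Both points therefore lie in the interior of $\pi(\mathcal K')$.

A surjective linear map sends the interior of a full-dimensional convex set onto the interior of its image. Hence in each case there is a solution $k_*$ in the interior of $\mathcal K'$. Choose $\eta>0$ such that $k_*+[0,\eta]^{10}\subset\mathcal K'$. This number does not depend on the size of the lattice.

Given a set $X$ of edges, put

$$k_\sigma=k_*+\eta\sum_{\epsilon\in X,\ \epsilon\subset\sigma}[\epsilon]\,.$$

Then (17) equals $1/2$ outside $X$ and is at least $1/2+\eta/12$ on $X$. Hence (13) gives $I_p<\infty$ for $p>-\eta/12$, which proves B.

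Note that the product triangulation of $\Sigma\times[0,n]$ is contained in a periodic one with $n+3$ steps. The integrand of (4) is then a product of two positive factors, which share only the edges of the two boundary slices. By Tonelli's theorem, the transition amplitudes on these two lattices also converge absolutely at $p=0$, for almost all fixed boundary lengths.

## 6 Arbitrary topology

We will use the subdivision of a tetrahedron $1234$ given by the Schlegel diagram of the 16-cell. It has four new interior vertices $\bar1,\dots,\bar4$ and leaves the boundary unchanged. Its 15 tetrahedra are obtained by choosing $i$ or $\bar i$ for each index, with at least one bar.

A tetrahedron of $T$ lies in one or two 4-simplices, with the opposite vertices $z$, or $z$ and $z'$. We subdivide the tetrahedron and take the cones from these vertices. We call this operation an *insertion*.

An insertion creates *new* edges of three types: $i\bar j$ with $i\ne j$, the edges from $\bar j$ to $z$ or $z'$, and $\bar i\bar j$. Their numbers are $(12,4,6)$ for one cone and $(12,8,6)$ for two cones. The edges of the original one or two 4-simplices will be called *outer*. Let $\mathcal S$ be the set of the resulting 4-simplices with at least two barred vertices, and let $E$ be the set of new edges.

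Let $\mathcal A$ be the convex set of the admissible vectors which vanish on the outer edges, regarded as a subset of $\mathbf R^E$. We first show that $(\frac12,\dots,\frac12)$ is an interior point of $\mathcal A$.

The set $\mathcal A$ is full-dimensional. Each edge $e$ of $z\bar1\bar2\bar3\bar4$ belongs to a cycle of five edges in which the neighbours are disjoint. The alternating sum of the five pair vectors is $2[e]$. The same argument applies with $z'$, and the pairs $(i\bar j,\bar k\bar l)$ supply the remaining directions.

The set $\mathcal A$ is also invariant under the permutations of the indices and under $z\leftrightarrow z'$. Averaging an interior point over these symmetries makes it constant on each type of edge. Let us call the sums of the components over the three types the *totals* of a vector. By the property of convex sets used in section 5, it suffices to show that the totals $(6,2,3)$ for one cone, and $(6,4,3)$ for two cones, are interior points of the image of $\mathcal A$.

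The following sequence of walks obeys rule (ii), and its vectors vanish on the outer edges. The last walk is available only for two cones.

| simplex | walk | totals |
|---|---|---|
| $z1\bar2\bar3\bar4$ | $(1\,\bar2\,\bar3\,1)$ | $(2,1,1)$ |
| $z2\bar1\bar3\bar4$ | $(2\,\bar1\,\bar3\,2)$ | $(2,1,1)$ |
| $z3\bar1\bar2\bar4$ | $(3\,\bar1\,\bar2\,3)$ | $(2,1,1)$ |
| $z'4\bar1\bar2\bar3$ | $(4\,\bar1\,z'\,\bar2)$ | $(\frac32,2,\frac12)$ |

For two cones we combine this sequence with the pair $(\bar1\bar2,\bar3\bar4)$:

$$(6,4,3)=\tfrac45\left[3\,(2,1,1)+(\tfrac32,2,\tfrac12)\right]+\tfrac1{10}\,(0,0,2)\,.\tag{20}$$

For one cone we use in addition the following six pairs.

| simplex | $e$ | $f$ | totals |
|---|---|---|---|
| $z1\bar2\bar3\bar4$ | $1\bar4$ | $\bar2\bar3$ | $(1,0,1)$ |
| $z12\bar3\bar4$ | $2\bar4$ | $1\bar3$ | $(2,0,0)$ |
| $z2\bar1\bar3\bar4$ | $2\bar1$ | $\bar3\bar4$ | $(1,0,1)$ |
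| $z13\bar2\bar4$ | $3\bar4$ | $1\bar2$ | $(2,0,0)$ |
| $z3\bar1\bar2\bar4$ | $3\bar1$ | $\bar2\bar4$ | $(1,0,1)$ |
| $z4\bar1\bar2\bar3$ | $4\bar2$ | $\bar1\bar3$ | $(1,0,1)$ |

The twelve edges $e$ and $f$ are distinct, and no $e$ lies in a simplex of an earlier row. The triangle opposite to $e$ consists of $f$ and two edges at $z$, so it contains no other edge of the table. We can therefore apply (7) to the edges $e$, from the last row to the first, and then to the edges $f$.

Thus the sum of these pair vectors, or of any subset of them, is admissible. This gives

$$(6,2,3)=\tfrac23\left[3\,(2,1,1)\right]+\tfrac14\left[2\,(2,0,0)+4\,(1,0,1)\right].\tag{21}$$

In each of (20) and (21), the three vectors on the right are linearly independent. The two weights sum to less than one, namely to $9/10$ and $11/12$. Since the coefficients of the individual moves can be lowered independently, all nearby totals are attained too. Hence $(\frac12,\dots,\frac12)$ is an interior point of $\mathcal A$.

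Next we obtain decay in the outer edges. Each outer edge $\epsilon$ is opposite, in a simplex of $\mathcal S$, to a triangle of new edges. For $ij$ this triangle is $z\bar k\bar l$, and for $zi$ or $z'i$ it is $\bar j\bar k\bar l$. The closed walk on that triangle gives an admissible vector whose outer part is $[\epsilon]$.

Take convex combinations of these vectors, with small weights, and of points of $\mathcal A$ near $(\frac12,\dots,\frac12)$. We find that there are $\delta,\gamma>0$ such that every vector with the new components in $[\frac12,\frac12+2\delta]$ and the outer components in $[0,2\gamma]$ is admissible.

On a given box we choose the upper values for the edges with $S_\epsilon\ge1$, and the lower values for the others. We take $\beta$ close to $1$ and sum over the boxes of the new edges, as in (12). This gives, for all values of the outer lengths,

$$\int e^{-cV_{\mathcal S}}\prod_{\rm new}(1+L_\epsilon^2)^{\delta}\,dL_\epsilon\le C\prod_{\rm outer}(1+L_\epsilon^2)^{-\gamma}\,.\tag{22}$$

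Suppose now that some tetrahedra of $T$ are marked in such a way that

(a) no 4-simplex contains two marked tetrahedra;

(b) every edge lies in a 4-simplex which contains a marked tetrahedron.

Perform an insertion in each marked tetrahedron. Then perform insertions in the four resulting tetrahedra which have exactly one barred vertex, and continue in the same way for $k$ generations. Call the result $T^{(k)}$.

The simplices $\mathcal S$ of an insertion are never subdivided again. They involve only its own new edges and edges from earlier generations or from $T$. We may therefore discard the volumes of all the other simplices and apply (22) to one insertion at a time, starting with the last generation.

An outer edge of an insertion is also outer for at least one of its four successors. By (b), every edge of $T$ is thus outer at least once in each generation. Keeping only the factors for these edges, and bounding the others by $1$, we obtain

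$$\int e^{-cV_4(T^{(k)})}\prod_{\epsilon\notin T}(1+L_\epsilon^2)^{\delta}\,dL_\epsilon\le C\prod_{\epsilon\in T}(1+L_\epsilon^2)^{-k\gamma}\,.\tag{23}$$

Hence $I_p(T^{(k)})<\infty$ for $p\ge-\delta$ as soon as $k\gamma>\frac12+\delta$. The required $k$ does not depend on $T$.

It remains to arrange (a) and (b). For an arbitrary triangulation, first cone each 4-simplex $a_0\cdots a_4$ from an interior point $o$, and mark $oa_0a_1a_2$ and $oa_0a_3a_4$. The first tetrahedron lies in the two simplices which omit $a_3$ or $a_4$. The second lies in the two which omit $a_1$ or $a_2$. These four simplices are distinct and contain all the edges, as required.

For the causal case, first apply the 16-cell subdivision to every tetrahedron of $\Sigma$. Order the vertices with all the barred ones first, form the product triangulation (5), and mark all the tetrahedra lying in the slices. Then (a) holds, and (b) holds for the spacelike edges.

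A timelike edge joins $(v,t)$ to $(w,t+1)$, where $v\le w$. There are two cases.

- If $w$ is unbarred, complete $\{v,w\}$ to a tetrahedron by barred vertices. Then $w$ is its largest vertex, and the edge lies in the simplex (5) with $j=3$.
- If $w$ is barred, so is $v$, and we complete by unbarred vertices. Then $v$ is the smallest vertex, and the edge lies in the simplex (5) with $j=0$.

Both simplices contain a marked tetrahedron, so (b) holds. All the insertions take place within the slices, so that $T^{(k)}$ is causal. This proves C, where $\delta$ is finally decreased, if necessary, so that it also serves in B.

## 7 Conclusions

Whether the 4-volume measure gives an absolutely convergent path integral depends on the triangulation. If one exponent has to serve for all triangulations, the exact condition is $p\ge1/2$. On the periodic hypercubic lattice, and on the triangulations of section 6, one can take $p=0$.

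The subdivisions of section 6 cut each simplex into a bounded number of pieces, and the initial triangulation can be arbitrarily fine. They retain every piecewise flat geometry of the initial triangulation. The bound (23) shows that integrating over the added edges produces the power-law damping which was put into (1) by hand, with any prescribed exponent.

On these triangulations the generating function, obtained by inserting $e^{iJ\cdot L}$ into (3), is bounded and continuous for real $J$ already at $p=0$. The term proportional to $p\sum_\epsilon\ln(1+L_\epsilon^2/l_0^2)$ in the one-loop effective action of [5] is then absent, together with the parameters $p$ and $l_0$. The measure contributes only to the cosmological constant.

We have not determined the best negative $p$ for the hypercubic lattice. The result (15) concerns absolute convergence, and leaves open a definition of $Z$ as an oscillatory integral in those examples. Constructing an exact solution of the effective action equation would also require control of complex sources, which our estimates do not provide.
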